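# PREDICTING THE SUPREMUM OF A STABLE PROCESS WITH JUMPS OF BOTH SIGNS

Claude

*Autonomous unpublished manuscript*

Let $X=(X_t)_{0\le t\le T}$ be a centred stable Lévy process of index $\alpha\in(1,2)$ whose upward and downward jumps have arbitrary weights $c_+$ and $c_-$, and let $S_t=\sup_{0\le s\le t}X_s$. For every $p\in(1,\alpha)$ we solve the optimal prediction problem

$$V=\inf_{0\le\tau\le T}\mathsf E(S_T-X_\tau)^p ,$$

in which $\tau$ ranges over the stopping times of $X$. The answer is decided by the signs of two numbers $\kappa_0$ and $\kappa_\infty$, given explicitly in terms of gamma functions. If $\kappa_\infty\le0$ one must wait until $T$, and if $\kappa_0\le 0$ one must stop at once. If both numbers are positive, the only optimal stopping time is

$$\tau_*=\inf\{0\le t\le T\mid S_t-X_t\ge z_*(T-t)^{1/\alpha}\}.$$

The constant $z_*\in(0,\infty)$ and the value function form the unique solution of an integral equation with a free endpoint. When $c_+=0$ this reduces to one explicit equation for $z_*$. The problem was solved in [*Ann. Probab.* **39** (2011) 2385–2423] for $c_-=0$ and part of the range of $(\alpha,p)$. We settle the rest of that range and all cases with negative jumps.

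**1. Introduction.** A rule that tries to stop a process near its highest value on $[0,T]$ is judged by a quantity that is revealed only at time $T$. For Brownian motion this prediction problem was solved in [7] and [12], and for Brownian motion with drift by du Toit and Peskir [6]. The argument of [6] has three parts. Conditioning turns the problem into one of optimal stopping for the drawdown $S-X$. Itô's formula writes the loss as the integral of a function $H$, whose monotonicity in time fixes the shape of the stopping set. A martingale comparison then shows that the boundary is the only solution of an integral equation.

Much less is known for processes with jumps. The papers [2] and [5] treat an infinite horizon, and [1] treats concave losses. For a finite horizon and the convex loss $x^p$, the closest work is that of Bernyk, Dalang and Peskir [3], on stable processes with no negative jumps. They found the optimal rule for $\alpha>\alpha_*\approx1.57$ and $p$ below a critical value $p_*(\alpha)$. Beyond these breakdown points they showed that one should not stop when $S-X$ is large, but did not identify the optimal rule. As far as we know, no case with negative jumps has been solved.

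We consider a centred stable process with Lévy measure

$$\nu(dy)=\big(c_+I(y>0)+c_-I(y<0)\big)|y|^{-1-\alpha}\,dy,\tag{1.1}$$

where $1<\alpha<2$, $c_\pm\ge0$ and $c_++c_->0$, and we solve

$$V=\inf_{0\le\tau\le T}\mathsf E(S_T-X_\tau)^p\tag{1.2}$$

for all $1<p<\alpha$. Put

$$A=\frac{\Gamma(-\alpha)\Gamma(\alpha-p)}{\Gamma(-p)}>0,\qquad B=\frac{\Gamma(-\alpha)\Gamma(p+1)}{\Gamma(p+1-\alpha)}-\frac{p}{\alpha(\alpha-p)},\tag{1.3}$$

$$\kappa_0=c_+A+c_-B,\qquad \kappa_\infty=c_-A+c_+B .\tag{1.4}$$

At least one of $\kappa_0$ and $\kappa_\infty$ is positive. Theorem 4.1 shows that the optimal stopping time is $T$ if $\kappa_\infty\le0$, is $0$ if $\kappa_0\le0$, and otherwise equals

$$\tau_*=\inf\{0\le t\le T\mid S_t-X_t\ge z_*(T-t)^{1/\alpha}\}.\tag{1.5}$$

We follow the plan of [6], together with the time change of [7] and [3]. Two obstacles arise. The function $H$ is no longer monotone in time. Moreover, the drawdown can jump over the boundary in both directions, so the sign of $H$ alone does not determine the stopping set. We overcome both by showing that $H$ becomes monotone in time after division by an explicit weight. This rests on a log-concavity property of the law of $S_1$, which we derive from Kuznetsov's formula [8] for its moments.

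In [6], a reluctance to stop at large drawdowns comes with a bounded stopping region, the "black hole". One might expect the same beyond the breakdown points of [3]. It does not happen: once very large drawdowns fail to trigger stopping, no drawdown triggers it. There is also a mirror-image breakdown, in which the risk of a large downward jump makes any waiting harmful.

**2. The optimal prediction problem.** 1. Let $X$ be a Lévy process with $X_0=0$, mean zero, no Gaussian part and Lévy measure (1.1). Stopping times refer to its augmented natural filtration $(\mathcal F_t)$. Since $(X_{at})$ and $(a^{1/\alpha}X_t)$ have the same law, we may take $T=1$. Write

$$f(x)=x^p,\qquad\delta=\alpha-p,\qquad\beta=p/\alpha,\qquad S=S_1,\qquad F(v)=\mathsf P(S\le v).\tag{2.1}$$

Hats denote the same objects for $\hat X=-X$.

We use the following standard facts (see [4], Chapter VIII, and [8]). The number $\rho=\mathsf P(X_1>0)$ lies in $[1-1/\alpha,1/\alpha]$. The variable $S$ has a density, $0<F<1$ on $(0,\infty)$, and $1-F(v)=O(v^{-\alpha})$. The moment $\mathsf ES^q$ is finite for $-\alpha\rho<q<\alpha$. As $0<\delta<\alpha-1\le\alpha\rho$, both $\mathsf ES^p$ and $\mathsf ES^{-\delta}$ are finite. Finally, time reversal gives

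$$(S_t-X_t,\,X_t)\overset{\rm law}=(\hat S_t,\,X_t).\tag{2.2}$$

2. As in [6], we start the drawdown at $x\ge0$ by setting $Y^x_t=x\vee S_t-X_t$. This is a strong Markov process. For $t>0$ its law is absolutely continuous, because $Y_t^x$ equals either $x-X_t$ or $S_t-X_t$. Since $S_1-X_\tau=Y^0_\tau\vee\sup_{\tau\le t\le1}(X_t-X_\tau)$, we have

$$\mathsf E\big((S_1-X_\tau)^p\mid\mathcal F_\tau\big)=G(1-\tau,Y^0_\tau),\qquad G(s,x)=\mathsf Ef(x\vee S_s).\tag{2.3}$$

3. For $x,m\ge0$, not both zero, define

$$\Lambda(x,m)=\int_{\mathbb R}\Big[f\big((x-y)\vee m\big)-f\big(x\vee(m+y)\big)+yf'(x\vee m)\Big]\nu(dy).\tag{2.4}$$

The first two terms equal $f(M-y)-f(M)$ with $M=x\vee(m+y)$, and $|M-x\vee m|\le|y|$. So the integrand is $O(y^2)$ at zero and $O(|y|^p)$ at infinity, locally uniformly in $(x,m)$. Hence $\Lambda$ is continuous. It is homogeneous of degree $-\delta$, so $|\Lambda(x,m)|\le C(x\vee m)^{-\delta}$. It follows that

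$$h(x)=\mathsf E\Lambda(x,S)\tag{2.5}$$

is bounded and continuous on $[0,\infty)$. Put $H(s,x)=\mathsf E\Lambda(x,S_s)=s^{-\delta/\alpha}h(xs^{-1/\alpha})$.

LEMMA 2.1. *For $x\ge0$ and every stopping time $\tau\le1$,*

$$\mathsf EG(1-\tau,Y^x_\tau)=G(1,x)+\mathsf E\int_0^\tau H(1-t,Y^x_t)\,dt.\tag{2.6}$$

PROOF. For a convex function $g$ on $\mathbb R$ let

$$Lg(x)=\int\big[g(x-y)-g(x)+yg'(x)\big]\nu(dy)\in[0,\infty],$$

and let $\hat L$ be the same operator with $\nu$ reflected.

The function $g=G(1,\cdot)$ is convex and constant on $(-\infty,0]$. Its derivative $f'F$ is locally absolutely continuous, and $G(s,x)=s^\beta g(xs^{-1/\alpha})$. We may therefore apply the Meyer–Itô formula ([16], Chapter IV, Section 7). It has no second-order term, because $Y=Y^x$ has no continuous martingale part. The continuous part of $x\vee S_t$ grows only when $Y_t=0$, where $G_x=0$, and $Y_t=(Y_{t-}-\Delta X_t)^+$. Thus, for $t<1$,

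$$\begin{aligned}G(1-t,Y_t)={}&G(1,x)-\int_0^tG_s(1-r,Y_r)\,dr-\int_0^tG_x(1-r,Y_{r-})\,dX_r\\&+\sum_{r\le t}\Big[G(1-r,Y_{r-}-\Delta X_r)-G(1-r,Y_{r-})+G_x(1-r,Y_{r-})\Delta X_r\Big].\end{aligned}$$

The terms of the sum are nonnegative, and $\sup_tG(1-t,Y_t)$ is integrable. Compensating the sum, we see that

$$G(1-t,Y_t)-\int_0^t(LG-G_s)(1-r,Y_r)\,dr\tag{2.7}$$

is a local martingale.

Let $\psi(x,m)=f(x\vee m)$. By Tonelli's theorem $LG(s,x)=\mathsf E\,L\psi(x,S_s)$, with $L$ acting on the first variable.

To compute $G_s$, take a continuous $\chi\ge0$ with compact support in $(0,\infty)$. Repeat the calculation above for $\hat Y^0$ and the convex function $m\mapsto\int\psi(x,m)\chi(x)\,dx$. By (2.2), $\hat Y^0_s$ has the law of $S_s$. Localizing and taking expectations gives

$$\int\big(G(s,x)-G(0,x)\big)\chi(x)\,dx=\int_0^s\!\!\int\mathsf E\,\hat L\psi(x,S_r)\,\chi(x)\,dx\,dr,$$

with $\hat L$ acting on the second variable. Hence $G_s(s,x)=\mathsf E\,\hat L\psi(x,S_s)$ for almost every $(s,x)$.

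For $x\neq m$ we have $L\psi-\hat L\psi=\Lambda$. So $LG-G_s=H$ almost everywhere. As $Y_r$ has a density, we may replace $LG-G_s$ by $H$ in (2.7). Since $|H(s,x)|\le Cs^{-\delta/\alpha}$, the resulting local martingale is dominated by an integrable variable. It is therefore a martingale on $[0,1]$, and (2.6) follows. $\square$

4. Following [7] and [3], set $t=1-e^{-r}$ and $Z_r=e^{r/\alpha}Y^x_t$ for $r\ge0$. By scaling, $Z$ is a time-homogeneous strong Markov process started at $x$, and we write $\mathsf E_x$ for its expectations. Its jumps are driven by a Poisson random measure of intensity $dr\,\nu(dy)$, where a point $(r,y)$ sends $Z_{r-}$ to $(Z_{r-}-y)^+$. By (2.3) and (2.6), the problem (1.2) becomes

$$V=T^\beta\big(\mathsf ES^p-u(0)\big),\qquad u(x)=\sup_{0\le\tau\le\infty}\mathsf E_x\Big(-\int_0^\tau e^{-\beta r}h(Z_r)\,dr\Big).\tag{2.8}$$

The function $u$ is nonnegative and bounded. It is continuous because $|Y^x-Y^{x'}|\le|x-x'|$. Let $D=\{u=0\}$, and let $\tau_D$ be the first entry time of $Z$ into $D$. By the general theory ([13], Chapter I, Section 2), the process

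$$N_r=e^{-\beta r}u(Z_r)-\int_0^re^{-\beta v}h(Z_v)\,dv\tag{2.9}$$

is a supermartingale, it is a martingale up to $\tau_D$, and $\tau_D$ is optimal in (2.8).

5. The weight mentioned in the Introduction is built from

$$\tilde F(v)=\mathsf E\big(1\wedge(v/S)^\delta\big)=\delta v^\delta\int_v^\infty m^{-1-\delta}F(m)\,dm .\tag{2.10}$$

Its elasticity is

$$\mathcal E(v)=\frac{v\tilde F'(v)}{\tilde F(v)}=\delta\Big(1-\frac{F(v)}{\tilde F(v)}\Big)\in(0,\delta).\tag{2.11}$$

Clearly $\mathcal E(\infty)=0$. Also $\mathcal E(0+)=\delta$, because $v^{-\delta}\tilde F(v)\to\mathsf ES^{-\delta}$ and $v^{-\delta}F(v)\to0$ as $v\downarrow0$.

LEMMA 2.2. *The function $\mathcal E$ is nonincreasing on $(0,\infty)$.*

PROOF. We must show that $y\mapsto\tilde F(e^y)$ is log-concave.

(i) Let $\xi$ be infinitely divisible, with no Gaussian part and with Lévy measure $\ell(y)\,dy/y$ on $(0,\infty)$, where $\ell$ is nonincreasing. We claim that its distribution function $\Psi$ is log-concave. This is essentially contained in the work of Yamazato [17], and we include a proof.

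Log-concavity of distribution functions is preserved by shifts and weak limits. So we may assume that $\ell$ is a finite sum $\sum_jb_jI_{(0,a_j]}$ with $a_j,b_j>0$, and that $\xi\ge0$ has no drift. Then $\xi$ has support $[0,\infty)$, and differentiating its Laplace transform gives $v\Psi'(v)=\sum_jb_j(\Psi(v)-\Psi(v-a_j))$. Thus $\omega=\Psi'/\Psi$ is positive and continuous on $(0,\infty)$, and

$$v\,\omega(v)=\sum_jb_j\Big(1-\frac{\Psi(v-a_j)}{\Psi(v)}\Big).\tag{2.12}$$

The right side is constant for $v\le\min_ja_j$, so $\omega(0+)=\infty$.

Suppose that $v\omega(v)$ is nonincreasing on $(0,v_0]$. Then $\omega$ is strictly decreasing there. Hence, for $v$ in a right neighbourhood of $v_0$, we have $\omega(v-a_j)>\omega(v)$ whenever $v>a_j$. Each ratio in (2.12) is therefore nondecreasing on that neighbourhood, and $v\omega(v)$ stays nonincreasing beyond $v_0$. So it is nonincreasing on $(0,\infty)$, and the claim follows.

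(ii) Kuznetsov ([8], Theorem 8) proved that, for $-\alpha\rho<q<\alpha$,

$$\mathsf ES^q=C_0C_1^q\,\frac{\mathsf G(\alpha+q)\,\mathsf G(1+\alpha-\alpha\rho-q)}{\mathsf G(\alpha\rho+q)\,\mathsf G(\alpha-q)}.\tag{2.13}$$

Here $C_0,C_1$ are positive constants, and $\mathsf G=\mathsf G(\cdot\,;\alpha)$ is Barnes's double gamma function. Its Weierstrass product gives

$$(\log\mathsf G)'''(z)=2\sum_{m,n\ge0}(z+m\alpha+n)^{-3}=\int_0^\infty\frac{y^2e^{-zy}\,dy}{(1-e^{-y})(1-e^{-\alpha y})},\qquad z>0.$$

Consequently $(\log\mathsf ES^q)''=\int_0^\infty y\big(e^{qy}\ell_+(y)+e^{-qy}\ell_-(y)\big)dy$, where

$$\ell_+(y)=\frac{e^{-\alpha y}\,Q_{1-\alpha\rho}(y)}{1-e^{-\alpha y}},\qquad\ell_-(y)=\frac{e^{-\alpha\rho y}\,Q_{\alpha-\alpha\rho}(y)}{1-e^{-\alpha y}},\qquad Q_a(y)=\frac{1-e^{-ay}}{1-e^{-y}}.$$

So $\log S$ has the law of $\xi_+-\xi_-$, where $\xi_\pm$ are independent and infinitely divisible, with no Gaussian part and with Lévy measures $\ell_\pm(y)\,dy/y$ on $(0,\infty)$. A related factorization appears in [11].

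Both indices $a$ above lie in $[0,1]$. For such $a$ the function $e^{-(1-a)y/2}Q_a(y)=\sinh(ay/2)/\sinh(y/2)$ is nonincreasing. Hence $\ell_+$ is nonincreasing. So is $e^{\delta y}\ell_-(y)$, since for $a=\alpha-\alpha\rho$ we have $\alpha\rho-\delta=p-a\ge(1-a)/2$.

(iii) Let $\zeta$ be an independent exponential variable of rate $\delta$. By (2.10),

$$\tilde F(e^y)=\mathsf P\big(\xi_+\le y+\xi_-+\zeta\big).\tag{2.14}$$

The density of $\xi_-+\zeta$ at $v$ is $\delta e^{-\delta v}\,\mathsf E(e^{\delta\xi_-};\xi_-\le v)$. The last factor is a multiple of the distribution function of an Esscher transform of $\xi_-$, whose Lévy measure is $e^{\delta y}\ell_-(y)\,dy/y$. By (i) and (ii), this density is log-concave, and so is the distribution function of $\xi_+$. Thus (2.14) is a convolution of log-concave functions, and it is log-concave by Prékopa's theorem [15]. $\square$

**3. The free-boundary problem.** The set $D$ has one of three forms, as will be proved in Section 4.

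1. *The case $\kappa_\infty\le0$.* Here $h<0$ everywhere, and $D$ is empty.

2. *The case $\kappa_0\le0$.* Here $h>0$ on $(0,\infty)$, and $D=[0,\infty)$.

3. *The case $\kappa_0>0$ and $\kappa_\infty>0$.* Here $h$ changes sign once, and $D=[z_*,\infty)$. To state the free-boundary problem, let

$$\mathbb Lw(x)=\frac x\alpha w'(x)+\int\big[w((x-y)^+)-w(x)+yw'(x)\big]\nu(dy)$$

be the formal generator of $Z$. For $w\ge0$ put

$$\mathcal Jw(x)=\int_0^\infty w\big((x-y)^+\big)\,\nu(dy).\tag{3.1}$$

The pair $(z_*,u)$ solves

$$\mathbb Lu-\beta u=h\quad\text{on }(0,z_*),\tag{3.2}$$

$$u>0\ \text{ on }[0,z_*),\qquad u=0\ \text{ on }[z_*,\infty),\tag{3.3}$$

$$\mathcal Ju(z_*)=h(z_*)\quad\text{if }c_+>0.\tag{3.4}$$

Equation (3.2) is meant in the weak sense, and we never differentiate $u$. Condition (3.4) plays the role that smooth fit plays in [6]. It says that, at the boundary, the running cost $h$ exactly balances the gain from a jump back into the continuation set. Jump terms of this kind are familiar from American options (see [10], [14]).

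4. If $w\ge0$ vanishes on $[z,\infty)$, then for $x\ge z$

$$x^\alpha\mathcal Jw(x)=c_+\int_0^z\frac{x^\alpha\,w(v)}{(x-v)^{1+\alpha}}\,dv+\frac{c_+}{\alpha}\,w(0),\tag{3.5}$$

which is nonincreasing in $x$. To show that $D$ is a half-line, we shall prove that $x^\alpha h(x)$ is increasing once it is nonnegative.

We also need an identity for the jumps out of $(z,\infty)$. Let $w$ be bounded as well, let $x>z$, and put $\sigma_z=\inf\{r\ge0\mid Z_r\le z\}$. Before $\sigma_z$ we have $w(Z_r)=0$, and $w(Z_{\sigma_z})\ne0$ only if $Z$ jumps downward at $\sigma_z$. The compensation formula therefore gives, for every stopping time $\tau\le\sigma_z$,

$$\mathsf E_x\big(e^{-\beta\tau}w(Z_\tau)\big)=\mathsf E_x\int_0^\tau e^{-\beta r}\mathcal Jw(Z_r)\,dr .\tag{3.6}$$

**4. The result and proof.** 1. For a bounded Borel function $g$ define the resolvent

$$\mathcal Rg(x)=\mathsf E_x\int_0^\infty e^{-\beta r}g(Z_r)\,dr=\int_0^1s^{\beta-1}\,\mathsf E\,g\Big(\frac{x\vee S_{1-s}-X_{1-s}}{s^{1/\alpha}}\Big)ds.\tag{4.1}$$

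When $c_+=0$, put $c=c_-\Gamma(-\alpha)$ and

$$\varphi(v)=\sum_{n=1}^\infty\frac{\Gamma\big(n+(p-1)/\alpha\big)}{c^n\,\Gamma(n\alpha-1)}\,v^{n\alpha-2},\qquad v>0.\tag{4.2}$$

2. We can now state the solution.

THEOREM 4.1. *Let $1<p<\alpha<2$, and let $\kappa_0,\kappa_\infty$ be given by (1.4). The problem (1.2) has an almost surely unique optimal stopping time $\tau_*$, and exactly one of the following cases holds.*

1. *The case $\kappa_\infty\le0$. Then $\tau_*=T$ and $V=T^\beta\,\mathsf E\hat S_1^p$.*

2. *The case $\kappa_0\le0$. Then $\tau_*=0$ and $V=T^\beta\,\mathsf ES_1^p$.*

3. *The case $\kappa_0>0$ and $\kappa_\infty>0$. Then $\tau_*$ is given by (1.5) with $0<z_*<\infty$, and $V=T^\beta(\mathsf ES_1^p-u(0))$.*

*In case 3 with $c_+>0$, the pair $(z_*,u)$ is the unique solution $(z,w)$ of the system*

$$w(x)=-\mathcal R\big(hI_{[0,z]}+(\mathcal Jw)I_{(z,\infty)}\big)(x),\qquad0\le x\le z,\tag{4.3}$$

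$$\mathcal Jw(z)=h(z),\tag{4.4}$$

*among numbers $z>0$ and continuous functions $w\ge0$ on $[0,\infty)$ that vanish on $[z,\infty)$.*

*In case 3 with $c_+=0$, the number $z_*$ is the unique positive root of*

$$\int_0^zh(v)\varphi(v)\,dv=0,\tag{4.5}$$

*and $u=-\mathcal R(hI_{[0,z_*]})$.*

PROOF. Steps 1 and 2 settle the first two cases. Steps 3 and 4 establish the monotonicity of $h$, steps 5–8 determine the stopping set, and steps 9–11 characterize $z_*$.

1. We show that $\Lambda$ is monotone on each side of the diagonal. Differentiating (2.4) gives

$$\Lambda_m(x,m)=-c_+\int_{x-m}^\infty\big[f'(m+y)-f'(m)\big]y^{-1-\alpha}\,dy\le0\qquad(0<m<x),\tag{4.6}$$

$$\Lambda_x(x,m)=c_-\int_{m-x}^\infty\big[f'(x+y)-f'(x)\big]y^{-1-\alpha}\,dy\ge0\qquad(0<x<m).\tag{4.7}$$

The inequalities are strict when $c_+>0$ and $c_->0$, respectively.

At the point $(1,0)$, formula (2.4) reads

$$\begin{aligned}\Lambda(1,0)={}&c_-\int_0^\infty\big[(1+y)^p-1-py\big]\frac{dy}{y^{1+\alpha}}\\&+c_+\int_0^\infty\big[((1-y)^+)^p-1+py\big]\frac{dy}{y^{1+\alpha}}-c_+\int_1^\infty(y^p-1)\frac{dy}{y^{1+\alpha}}.\end{aligned}$$

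Two integrations by parts turn the first two integrals into beta integrals, and we obtain $\Lambda(1,0)=c_-A+c_+B$. Exchanging $x$ with $m$ and reflecting $\nu$ changes the sign of (2.4). Hence

$$\Lambda(1,0)=\kappa_\infty,\qquad\Lambda(0,1)=-\kappa_0 .\tag{4.8}$$

By (4.6) and (4.7) we have $\kappa_\infty\ge\Lambda(1,1)\ge-\kappa_0$, and at least one inequality is strict. So $\kappa_0+\kappa_\infty>0$, and the three cases are exclusive.

2. We settle cases 1 and 2. If $\kappa_\infty\le0$, then $c_+>0$ because $A>0$. By (4.6), $\Lambda(x,m)<\Lambda(x,0)\le0$ for $0<m\le x$. By (4.7), $\Lambda(x,m)\le\Lambda(m,m)<0$ for $x<m$. Thus $H<0$, and (2.6) shows that $T$ is the only optimal time. The value follows from (2.2).

If $\kappa_0\le0$, the symmetric argument gives $H(s,x)>0$ for $x>0$. Since $Y^0_t>0$ for almost every $t$, the only optimal time is $0$.

From now on we assume that $\kappa_0>0$ and $\kappa_\infty>0$.

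3. We describe the function $\lambda(m)=\Lambda(1,m)$. It is continuous on $[0,\infty)$, tends to $0$ at infinity, and has $\lambda'\le0$ on $(0,1)$.

For $m>1$ write $v=1/m$ and $q(v)=\Lambda(v,1)$, so that $\lambda(m)=m^{-\delta}q(v)$. Then

$$\theta(m):=m^{1+\delta}\lambda'(m)=-\delta q(v)-vq'(v).$$

By (4.7), $q'(v)=v^{-1-\delta}P(v)$, where

$$P(v)=p\,c_-\int_{1/v-1}^\infty\big[(1+y)^{p-1}-1\big]y^{-1-\alpha}\,dy .$$

Hence $(\delta q+vq')'=v^{-\delta}P'\ge0$. So $\theta$ is nondecreasing on $(1,\infty)$, and strictly increasing if $c_->0$. Since $P(v)=O(v^{1+\delta})$ as $v\downarrow0$, we have $\theta(\infty)=\delta\kappa_0>0$.

Let $m_0=\inf\{m>1\mid\theta(m)>0\}$. There is then a finite measure $\mu$ on $[m_0,\infty)$ such that

$$\lambda'\le0\ \text{ a.e. on }(0,m_0),\qquad\lambda'(m)=m^{-1-\delta}\mu([m_0,m])\ \text{ for }m>m_0 .\tag{4.9}$$

In particular, $\lambda'$ is integrable.

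4. We show that

$$x\mapsto\frac{x^\delta h(x)}{\tilde F(m_0x)}\quad\text{is strictly increasing on }(0,\infty).\tag{4.10}$$

By scaling, this says that $t\mapsto H(1-t,x)/\tilde F(m_0x(1-t)^{-1/\alpha})$ is increasing. It is our substitute for the monotonicity of $H$ in [6].

Homogeneity gives $x^\delta h(x)=\mathsf E\lambda(S/x)=-\int_0^\infty\lambda'(m)F(mx)\,dm$. Using (4.9) and (2.10), we obtain

$$\frac{x^\delta h(x)}{\tilde F(m_0x)}=\int_0^{m_0}|\lambda'(m)|\,\frac{F(mx)}{\tilde F(mx)}\,\frac{\tilde F(mx)}{\tilde F(m_0x)}\,dm-\frac1\delta\int_{[m_0,\infty)}m^{-\delta}\,\frac{\tilde F(mx)}{\tilde F(m_0x)}\,\mu(dm).\tag{4.11}$$

By Lemma 2.2, the function $F/\tilde F=1-\mathcal E/\delta$ is nondecreasing. The logarithmic derivative of $x\mapsto\tilde F(mx)/\tilde F(m_0x)$ is $(\mathcal E(mx)-\mathcal E(m_0x))/x$. It is nonnegative for $m\le m_0$ and nonpositive for $m\ge m_0$. So the first integral in (4.11) is nondecreasing in $x$, and the second is nonincreasing.

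For strictness, let $x$ range over a compact interval. Since $\mathcal E(0+)=\delta$ and $\mathcal E(\infty)=0$, the logarithmic derivative is strictly positive for all small $m$ and strictly negative for all large $m$. Small values of $m$ carry weight in (4.11) if $c_+>0$, and large values do if $c_->0$. This proves (4.10).

By (4.8) and dominated convergence, $h(0)=-\kappa_0\mathsf ES^{-\delta}<0$ and $x^\delta h(x)\to\kappa_\infty>0$ as $x\to\infty$. Together with (4.10), this yields a number $\gamma\in(0,\infty)$ such that

$$h<0\ \text{on }[0,\gamma),\qquad h(\gamma)=0,\qquad x^\alpha h(x)\ \text{is strictly increasing on }[\gamma,\infty).\tag{4.12}$$

5. We show that $D$ is not empty. Otherwise $\tau_D=\infty$ is optimal, and $\mathcal Rh=-u<0$ everywhere.

Since $Z_r\ge x-S$, Markov's inequality gives $\mathcal Rh^-(x)\le C\,\mathsf P(S\ge x-\gamma)=O(x^{-p})$. This is $o(x^{-\delta})$, because $\delta<1<p$. On the other hand $Z_r/x\to e^{r/\alpha}$ as $x\to\infty$, so Fatou's lemma gives

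$$\liminf_{x\to\infty}x^\delta\,\mathcal Rh^+(x)\ge\kappa_\infty\int_0^\infty e^{-\beta r-\delta r/\alpha}\,dr=\kappa_\infty>0.$$

Thus $\mathcal Rh(x)>0$ for large $x$, which is a contradiction.

6. We show that

$$\mathcal Ju(x)\le h(x)\qquad\text{for }x\in D.\tag{4.13}$$

Fix $\eta>0$, and let $\sigma$ be the time of the first point $(r,y)$ of the driving measure with $y>\eta$. Apply optional sampling to (2.9) at $\sigma\wedge r$, and use $u\ge0$ and the compensation formula. This gives

$$0=u(x)\ge\mathsf E_x\int_0^{\sigma\wedge r}e^{-\beta v}\Big(\int_\eta^\infty u\big((Z_v-y)^+\big)\nu(dy)-h(Z_v)\Big)dv .$$

Divide by $r$, let $r\downarrow0$, and then let $\eta\downarrow0$. We obtain (4.13).

7. We show that $D=[z_*,\infty)$, where $z_*=\min D$. By (4.13) we have $h(z_*)\ge0$, so $z_*\ge\gamma>0$.

Put $u_0=uI_{[0,z_*)}$, and define

$$k=(h-\mathcal Ju_0)\,I_{(z_*,\infty)}.\tag{4.14}$$

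We have $\mathcal Ju_0(z_*)=\mathcal Ju(z_*)\le h(z_*)$. Comparing (3.5) with (4.12), we see that $k$ is bounded and that $k>0$ on $(z_*,\infty)$.

Let $x>z_*$ and $\tau=\tau_D\wedge\sigma_{z_*}$. On $\{\tau<\infty\}$ we have $u(Z_\tau)=u_0(Z_\tau)$. The martingale property of (2.9) and the identity (3.6) give

$$u(x)=\mathsf E_x\Big(e^{-\beta\tau}u_0(Z_\tau)-\int_0^\tau e^{-\beta r}h(Z_r)\,dr\Big)=-\mathsf E_x\int_0^\tau e^{-\beta r}k(Z_r)\,dr\le0 .$$

Hence $x\in D$. This proves that $D=[z_*,\infty)$ and $u=u_0$. Undoing the time change, we find that (1.5) is optimal.

8. We show that

$$u=\mathcal R(k-h),\tag{4.15}$$

which gives (4.3) for $(z_*,u)$.

Write the bounded supermartingale (2.9) as $N=M-K$, where $M$ is a martingale and $K$ is predictable and increasing. Splitting $\tau_D$ at time $r$ and using $u\ge0$, we get

$$u(x)\le\mathsf E_x\Big(\int_0^re^{-\beta v}h^-(Z_v)\,dv+e^{-\beta r}u(Z_r)\Big).$$

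Thus $N_r+\int_0^re^{-\beta v}h^+(Z_v)\,dv$ is a submartingale. It follows that $0\le dK_r\le e^{-\beta r}h^+(Z_r)\,dr$, so $K$ is absolutely continuous.

Start from any rational time. If $Z$ is then below $z_*$, the process $K$ is constant until $Z$ enters $D$. If $Z$ is above $z_*$, then (3.6) shows that $dK_r=e^{-\beta r}k(Z_r)\,dr$ until $Z$ enters $[0,z_*]$. By right-continuity, these intervals cover all but countably many of the times at which $Z\ne z_*$. The times at which $Z=z_*$ have Lebesgue measure zero, because $Z_r$ has a density. Therefore $dK_r=e^{-\beta r}k(Z_r)\,dr$ throughout, and letting $r\to\infty$ in $\mathsf E_xM_r=u(x)$ gives (4.15).

By (4.15) and the strong Markov property, every stopping time $\tau$ satisfies

$$u(x)+\mathsf E_x\int_0^\tau e^{-\beta r}h(Z_r)\,dr=\mathsf E_x\Big(e^{-\beta\tau}u(Z_\tau)+\int_0^\tau e^{-\beta r}k(Z_r)\,dr\Big).\tag{4.16}$$

If $\tau$ is optimal, both terms on the right vanish. So $\tau\ge\tau_D$, and $Z$ spends no time in $(z_*,\infty)$ before $\tau$. A stable process of index $\alpha>1$ takes negative values immediately. Hence $Z$ spends positive time in $(z_*,\infty)$ in every right neighbourhood of $\tau_D$. Thus $\tau=\tau_D$ almost surely, and the optimal time is unique.

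9. We prove (4.4) for $(z_*,u)$ when $c_+>0$. Extend $u$ by the constant $u(0)$ to the negative half-line. Let $\chi$ be a smooth probability density with compact support in $(1,2)$. For small $\varepsilon>0$ put $\chi_\varepsilon(v)=\varepsilon^{-1}\chi((z_*-v)/\varepsilon)$. By (4.15), for $x$ in the support of $\chi_\varepsilon$,

$$r^{-1}\big(\mathsf E_xu(Z_r)-u(x)\big)\to\beta u(x)+h(x)\quad\text{boundedly as }r\downarrow0 .\tag{4.17}$$

In (4.17) we may replace $Z_r$ by $e^{r/\alpha}(x-X_t)^+$, where $t=1-e^{-r}$. Indeed, the two differ only on $\{S_t>x\}$, and there by at most $e^{r/\alpha}(S_t-X_t)$. This event has probability $O(t)$. By the strong Markov property at the passage time over $x$, we have $\mathsf P(S_t>x,\ S_t-X_t>\eta)=o(t)$ for each $\eta>0$. As $u$ is bounded and uniformly continuous, the error is $o(r)$, uniformly on the support of $\chi_\varepsilon$.

Now integrate against $\chi_\varepsilon$ and change variables:

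$$\int\chi_\varepsilon(x)\,\mathsf Eu\big(e^{r/\alpha}(x-X_t)\big)dx=\int u(v)\,e^{-r/\alpha}\,\mathsf E\chi_\varepsilon\big(e^{-r/\alpha}v+X_t\big)dv .$$

The function $\chi_\varepsilon$ lies in the $L^1$-domain of the generator $\mathcal A$ of $X$. Differentiating at $r=0$, we obtain the weak form of (3.2):

$$\int_{-\infty}^{z_*}u(v)\Big[\mathcal A\chi_\varepsilon(v)-\frac1\alpha\big(v\chi_\varepsilon(v)\big)'-\beta\chi_\varepsilon(v)\Big]dv=\int h(v)\chi_\varepsilon(v)\,dv .\tag{4.18}$$

By scaling, the bracket is bounded in absolute value by $C(z_*-v)^{-1-\alpha}$, with $C$ independent of $\varepsilon$. For each $v<z_*$ it tends to $c_+(z_*-v)^{-1-\alpha}$ as $\varepsilon\downarrow0$. Since $c_+>0$, the inequality (4.13) gives

$$\int_{-\infty}^{z_*}u(v)(z_*-v)^{-1-\alpha}\,dv=\mathcal Ju(z_*)/c_+<\infty.$$

Dominated convergence in (4.18) now yields $\mathcal Ju(z_*)=h(z_*)$.

10. We show that the system (4.3)–(4.4) has no other solution in the stated class. Let $(z,w)$ be a solution. By (4.4) we have $h(z)\ge0$, so $z\ge\gamma$. By (3.5) and (4.12), the function $k_w=(h-\mathcal Jw)I_{(z,\infty)}$ is bounded and nonnegative.

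Put $\tilde w=\mathcal R(k_w-h)$. Equation (4.3) says that $\tilde w=w$ on $[0,z]$. As in [6], we extend this equality across the boundary. For $x>z$, the strong Markov property at $\sigma_z$ and (3.6) give

$$\tilde w(x)=\mathsf E_x\Big(e^{-\beta\sigma_z}w(Z_{\sigma_z})-\int_0^{\sigma_z}e^{-\beta r}\mathcal Jw(Z_r)\,dr\Big)=0 .$$

So $\tilde w=w$ everywhere, and (4.16) holds with $(w,k_w)$ in place of $(u,k)$. Its right side is then nonnegative for every $\tau$, and it vanishes for the first entry time into $[z,\infty)$. Hence $w=u$.

Since $u>0$ on $[0,z_*)$, we get $z\ge z_*$. Since $k>0$ on $(z_*,\infty)$, equation (4.4) excludes $z>z_*$. Thus $(z,w)=(z_*,u)$.

11. Finally let $c_+=0$. Then $\mathcal J=0$, and (4.15) reads $u=-\mathcal R(hI_{[0,z_*]})$. We derive (4.5) by finding a measure that $Z$ preserves up to the factor $e^{\beta r}$.

Here $\mathsf Ee^{aX_t}=e^{cta^\alpha}$ for $a\ge0$, and the scale functions of $X$ are

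$$W^{(q)}(y)=\sum_{n\ge1}\frac{q^{n-1}y^{n\alpha-1}}{c^n\,\Gamma(n\alpha)},\qquad y\ge0,$$

with $W^{(q)}=0$ on $(-\infty,0)$. The process $e^{-qt}W^{(q)}(y+X_t)$, stopped when $y+X$ leaves $[0,b]$, is a martingale ([9], Chapter 8). Letting $b\to\infty$, with the integrable majorant $W^{(q)}(y+S_t)$, gives

$$\mathsf E\big(W^{(q)}(y+X_t);\ \hat S_t\le y\big)=e^{qt}W^{(q)}(y).\tag{4.19}$$

Put

$$\Phi(y)=\int_0^y\varphi(v)\,dv=\int_0^\infty W^{(q)}(y)\,q^{(p-1)/\alpha}e^{-q}\,dq.$$

By (2.2), $\mathsf P(Y^x_t\le y)=\mathsf P(x\le y+X_t,\ \hat S_t\le y)$. Let $s=1-t\in(0,1)$. Using (4.19) and the identity $W^{(q/s)}(y)=s^{1-1/\alpha}W^{(q)}(ys^{-1/\alpha})$, we find

$$\int_0^\infty\varphi(x)\,\mathsf P(Y^x_t\le y)\,dx=\int_0^\infty W^{(q)}(y)\,q^{(p-1)/\alpha}e^{-qs}\,dq=s^{-\beta}\,\Phi(ys^{-1/\alpha}).$$

Equivalently, for bounded Borel $g$ with compact support,

$$\int_0^\infty\varphi(x)\,e^{-\beta r}\,\mathsf E_xg(Z_r)\,dx=\int_0^\infty g(v)\varphi(v)\,dv .\tag{4.20}$$

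By the Markov property,

$$e^{-\beta}\,\mathsf E_xu(Z_1)-u(x)=\int_0^1e^{-\beta r}\,\mathsf E_x\big((hI_{[0,z_*]})(Z_r)\big)\,dr .$$

Integrate this against $\varphi$ and use (4.20). The left side gives $0$, and the right side gives $\int_0^{z_*}h\varphi\,dv$. So $z_*$ solves (4.5).

By (4.12), the function $z\mapsto\int_0^zh\varphi\,dv$ strictly decreases from $0$ on $(0,\gamma]$ and strictly increases afterwards. Hence it has only one positive root. $\square$

REMARK 4.2. If $B>0$, case 3 holds for every choice of $c_+$ and $c_-$. If $B\le0$, put $\varrho=|B|/A$, which is less than $1$ by step 1. Then one waits until $T$ when $c_-\le\varrho\,c_+$, stops at once when $c_+\le\varrho\,c_-$, and uses (1.5) in between. In particular, a symmetric process always falls under case 3.

For example, $\alpha=3/2$ and $p=5/4$ give $A\approx2.185$ and $B\approx-1.148$. The rule (1.5) then applies exactly when $c_-/c_+$ lies between $\varrho\approx0.526$ and $1/\varrho\approx1.903$.

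For $c_-=0$, the inequality $B>0$ is the condition under which the problem was solved in [3], and case 1 gives the solution beyond the breakdown points. When jumps of both signs are present, $z_*$ is determined by (4.3)–(4.4), and we do not know a closed formula for it.
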